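\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{A short proof of the classification of the irreducible
representations of $C(SU_{0}(n+1))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giri \& Pal proved that the $q\to 0+$ limits of the irreducible
representations of $C(SU_{q}(n+1))$ are irreducible, are pairwise
inequivalent, and exhaust the irreducible representations of the
crystallized algebra $C(SU_{0}(n+1))$. We give a short proof of all three
statements from the defining relations. The last row of generators splits
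the representation space as a tensor product. One commutation rule then
determines the generators on and above the diagonal, and these suffice to
pass from $n$ to $n-1$.
\end{abstract}
{\bf AMS Subject Classification No.:} 20G42, 46L67, 58B32

\tableofcontents

%%--------------------------------------------------------------------
\section{Introduction}
%%--------------------------------------------------------------------
For $0<q<1$, Soibelman's theorem (\cite{KS}) lists the irreducible
representations of $C(SU_{q}(n+1))$ by pairs $(\lambda,\omega)$, with
$\lambda$ in the maximal torus and $\omega$ in the Weyl group. Giri \& Pal
(\cite{GP1}) found that in each of these representations the rescaled
generators converge as $q\to 0+$. They wrote down a finite set of relations
obeyed by the limits, and called the resulting universal $C^{*}$-algebra
$C(SU_{0}(n+1))$. Each pair $(\lambda,\omega)$ thus gives a representation
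$\psi_{\lambda,\omega}$ of this algebra. The main theorem of their second
paper (Theorems~3.8, 3.9 and~7.2, \cite{GP2}) says that the
$\psi_{\lambda,\omega}$ form a complete list of its irreducible
representations, without repetition. The purpose of this article is to give
a simpler proof of that theorem, which is Theorem~\ref{th:main} below.

Das \& Dey (\cite{DD}) have used the classification to describe arbitrary
representations. A second crystallization, defined for all compact
semisimple groups as a concrete algebra of limit operators, is due to
Matassa \& Yuncken (\cite{MY}). Sims \& Yuncken (\cite{SY}) realize it as
the $C^{*}$-algebra of a groupoid whose orbits are indexed by the Weyl
group, and Das, Dey \& Pal (\cite{DDP}) show that the two crystallizations
agree in type $A_{n}$. These three papers rest on the theory of crystal
bases. Moreover, to carry results from the concrete algebra to the
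universal one, one must know that the limit operators represent the latter
faithfully, which in \cite{GP2} is a corollary of the classification. We
use none of these results.

The proof in \cite{GP2} removes one simple reflection at a time from an
irreducible representation. To do so, it shows that all the generators are
partial isometries, builds an isometry out of nested strongly convergent
series, and computes how that isometry commutes with each generator. The
induction starts from a separate treatment of $n=2$ in \cite{GP1}.
Irreducibility and inequivalence of the $\psi_{\lambda,\omega}$ are proved
by a further analysis of path diagrams for arbitrary $\omega$.

Two changes make these steps unnecessary. First, we remove the whole block
$s_{n}s_{n-1}\cdots s_{r}$ at once, where $z_{n+1,r}$ is the first
generator in the last row that does not act as zero. The representation
that remains then lives on the range of $z_{n+1,r}$, so no auxiliary
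operator is needed to find it. Second, apart from the last row we follow
only the $z_{i,j}$ with $i\leq j$. They generate the algebra, and they move
past the last row by the single rule~(\ref{eq:rule}). Deleting the $r$th
column and restricting to the range of $z_{n+1,r}$ gives the corresponding
generators of the smaller representation. The same restriction proves
irreducibility and inequivalence in a few lines, and the induction starts
at $n=0$.

Several ideas are retained from \cite{GP2}: the induction on $n$, the index
$r$, the use of a Wold decomposition, and the use of a character of the
Toeplitz algebra to see that the first tensor factor carries a
representation. Lemmas~\ref{lm:corner}, \ref{lm:row} and~\ref{lm:adj} are
variants of statements found there (the case $r=n+1$ of Theorem~7.2,
Lemma~4.3 and Lemma~4.8), and are proved here in full. The relations of the
last row are those of an odd quantum sphere viewed as a graph algebra, as
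in Hong \& Szyma\'nski (\cite{HS}). Recovering a representation from a
vacuum subspace is in the spirit of Soibelman's highest weight method. The
only results on crystallization that we assume are the two from \cite{GP1}
needed to state the theorem: the universal algebra exists, and the limit
operators satisfy its relations.

Section~2 contains the definition of the algebra. In Section~3 we show that
the $\psi_{\lambda,\omega}$ are irreducible and inequivalent. Section~4
collects the identities involving the last row, Section~5 applies them in
an arbitrary representation, and Section~6 completes the classification.
Some consequences are noted in Section~7.

Throughout, $\mathbb{N}=\{0,1,2,\ldots\}$, empty products equal $1$, and
representations are unital $*$-representations on nonzero Hilbert spaces.

%%--------------------------------------------------------------------
\section{The crystallized algebra $C(SU_{0}(n+1))$}
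%%--------------------------------------------------------------------
We write $A_{n}$ for $C(SU_{0}(n+1))$. This is the universal unital
$C^{*}$-algebra (Section~2, \cite{GP1}) with generators $z_{i,j}$,
$1\leq i,j\leq n+1$, and the following relations. In
(\ref{r1})--(\ref{r6}) it is understood that $i<k$ and $j<l$ whenever both
indices of the pair occur.
{\allowdisplaybreaks
\begin{align}
 z_{i,j}z_{i,l}&=0, \label{r1}\\
 z_{i,j}z_{k,j}&=0, \label{r2}\\
 z_{i,l}z_{k,j}&=z_{k,j}z_{i,l}, \label{r3}\\
 z_{i,l}z_{k,j}&=0
     &&\text{if }\max\{i,j\}\geq\min\{k,l\}, \label{r4}\\
 z_{i,j}z_{k,l}-z_{k,l}z_{i,j}&=z_{i,l}z_{k,j}
     &&\text{if }\max\{i,j\}+1=\min\{k,l\}, \label{r5}\\
 z_{i,j}z_{k,l}-z_{k,l}z_{i,j}&=0
     &&\text{if }\max\{i,j\}+1<\min\{k,l\}, \label{r6}\\
 z_{1,1}z_{2,2}\cdots z_{n+1,n+1}&=1, \label{r7}\\
 z_{i,j}^{*}z_{k,l}&=z_{k,l}z_{i,j}^{*}
     &&\text{if }i\neq k\text{ and }j\neq l, \label{r8}
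\end{align}}%
\begin{equation}\label{r9}
 z_{i,j}^{*}=
 \begin{cases}
 (z_{1,1}\cdots z_{j-1,j-1})(z_{j,j+1}\cdots z_{i-1,i})
    (z_{i+1,i+1}\cdots z_{n+1,n+1}) & \text{if }i\geq j,\\
 (z_{1,1}\cdots z_{i-1,i-1})(z_{i+1,i}\cdots z_{j,j-1})
    (z_{j+1,j+1}\cdots z_{n+1,n+1}) & \text{if }i<j.
 \end{cases}
\end{equation}
We allow all $n\geq 0$, so that $A_{0}=\mathbb{C}$. (For $n\leq 1$, the two
facts quoted from \cite{GP1} are immediate.) Put
\[
 x_{j}=z_{n+1,j},\qquad
 \cU=\{(i,j): 1\leq i\leq n,\ i\leq j\leq n+1\}.
\]
By the first line of (\ref{r9}), \emph{the $z_{i,j}$ with $i\leq j$
generate $A_{n}$ as a $C^{*}$-algebra}. These are the $z_{i,j}$ with
$(i,j)\in\cU$, together with $x_{n+1}$.

Let $n\geq 1$. We call a representation $\pi$ of $A_{n}$ \textbf{block
diagonal}, with parameter $\mu\in S^{1}$, if
\[
 \pi(z_{n+1,j})=\pi(z_{j,n+1})=\delta_{j,n+1}\,\bar{\mu}I,
 \qquad 1\leq j\leq n+1.
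\]

\begin{lmma}\label{lm:corner}
Let $\pi$ be block diagonal with parameter $\mu$. Then
\[
 \pi^{\flat}(z_{i,j})=
 \begin{cases}
   \pi(z_{i,j}) & \text{if } i<n,\\
   \bar{\mu}\,\pi(z_{n,j}) & \text{if } i=n,
 \end{cases}
 \qquad 1\leq i,j\leq n,
\]
defines a representation of $A_{n-1}$ with the same image as $\pi$. Two
block diagonal representations $\pi,\rho$ with the same parameter are
equivalent if and only if $\pi^{\flat}\cong\rho^{\flat}$.
\end{lmma}
\begin{proof}
Relations (\ref{r1})--(\ref{r6}) and (\ref{r8}) do not involve $n$, and
they survive multiplication of a row by a scalar. In (\ref{r7}), and in
(\ref{r9}) for $i,j\leq n$, the product for $A_{n}$ is the product for
$A_{n-1}$ followed by $z_{n+1,n+1}$, which acts as $\bar\mu$. The shorter
product has exactly one factor from row $n$, and this factor absorbs
$\bar\mu$. The exception is (\ref{r9}) with $i=n$, where there is no such
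factor and the scalar is absorbed by the left hand side,
$\pi^{\flat}(z_{n,j})^{*}=\mu\,\pi(z_{n,j})^{*}$. So $\pi^{\flat}$ is a
representation. The other assertions hold because only scalar operators
have been discarded.
\end{proof}

%%--------------------------------------------------------------------
\section{The limit representations $\psi_{\lambda,\omega}$}
%%--------------------------------------------------------------------
Let $s_{a}=(a,a+1)$ and $s_{[a,b]}=s_{b}s_{b-1}\cdots s_{a}$, with
$s_{[b+1,b]}$ the empty word. The set
\[
 W_{n}=\bigl\{s_{[r_{1},1]}s_{[r_{2},2]}\cdots s_{[r_{n},n]}:
         1\leq r_{b}\leq b+1\bigr\}
\]
consists of one reduced word for each element of $\mathfrak{S}_{n+1}$.
These are the words used in \cite{GP2}. Each $\omega\in W_{n}$ is uniquely
of the form $\omega's_{[r,n]}$ with $\omega'\in W_{n-1}\subseteq W_{n}$ and
$1\leq r\leq n+1$.

On $\ell^{2}(\mathbb{N})$, let $S^{*}e_{m}=e_{m+1}$, $Ne_{m}=me_{m}$ and
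$P_{0}=I-S^{*}S$. Let $u_{i,j}$ be the generators of $C(SU_{q}(n+1))$. The
representation $\psi^{(q)}_{s_{a}}$ sends the matrix $(u_{i,j})$ to the
identity matrix with the block in rows and columns $a,a+1$ replaced by
\[
 \begin{pmatrix} S\sqrt{I-q^{2N}} & -q^{N+1}\\
                 q^{N} & \sqrt{I-q^{2N}}\,S^{*}\end{pmatrix}.
\]
For $\lambda\in(S^{1})^{n}$, let
$\chi_{\lambda}(u_{i,j})=\delta_{i,j}\bar\lambda_{i-1}\lambda_{i}$, where
$\lambda_{0}=\lambda_{n+1}=1$. For a reduced word
$\omega=s_{a_{1}}\cdots s_{a_{\ell}}$, Soibelman's irreducible
representation $\psi^{(q)}_{\lambda,\omega}$ is the tensor product of
$\chi_{\lambda},\psi^{(q)}_{s_{a_{1}}},\ldots,\psi^{(q)}_{s_{a_{\ell}}}$
with respect to the coproduct
$\Delta_{q}(u_{i,j})=\sum_{k}u_{i,k}\otimes u_{k,j}$. Put
$v_{i,j}=(-q)^{\min\{i-j,0\}}u_{i,j}$. By Section~2 of \cite{GP1}, the norm
limits
\begin{equation}\label{eq:limit}
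 \psi_{\lambda,\omega}(z_{i,j})
   =\lim_{q\to 0+}\psi^{(q)}_{\lambda,\omega}(v_{i,j})
\end{equation}
exist and define a representation of $A_{n}$ on
$\ell^{2}(\mathbb{N})^{\otimes\ell}$. We omit $\lambda$ when it equals
$(1,\ldots,1)$. For $\psi_{s_{a}}$, the block above becomes
\begin{equation}\label{eq:block}
 \begin{pmatrix} S & P_{0}\\ P_{0} & S^{*}\end{pmatrix}.
\end{equation}
We have $\Delta_{q}(v_{i,j})=\sum_{k}(-q)^{d(k)}v_{i,k}\otimes v_{k,j}$,
where $d(k)$ is the distance from $k$ to the interval with end points $i$
and $j$. So for a reduced word $\omega_{1}\omega_{2}$,
\begin{equation}\label{eq:conv}
 \psi_{\lambda,\omega_{1}\omega_{2}}(z_{i,j})
   =\sum_{k=\min\{i,j\}}^{\max\{i,j\}}
     \psi_{\lambda,\omega_{1}}(z_{i,k})\otimes\psi_{\omega_{2}}(z_{k,j}).
\end{equation}
If $\omega'\in W_{n-1}$, the letter $s_{n}$ does not occur in $\omega'$.
Hence $\psi_{\lambda,\omega'}$ is block diagonal with parameter
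$\lambda_{n}$, and
\begin{equation}\label{eq:flat}
 \psi_{\lambda,\omega'}^{\flat}=\psi_{\lambda',\omega'},
 \qquad\text{where }\lambda'=(\lambda_{1},\ldots,\lambda_{n-1}).
\end{equation}

We need explicit formulas only for $\tau_{r}=\psi_{s_{[r,n]}}$, where
$1\leq r\leq n+1$. This representation acts on
$\cF_{r}=\ell^{2}(\mathbb{N})^{\otimes(n+1-r)}$, with
$\cF_{n+1}=\mathbb{C}$. For a multi-index $m=(m_{n+1},\ldots,m_{r+1})$, let
$e_{m}=e_{m_{n+1}}\otimes\cdots\otimes e_{m_{r+1}}$, and let $\Omega$ be
the vector with $m=0$. For $1\leq k\leq n$, put
\[
 \hat{k}=\begin{cases} k & \text{if }k<r,\\ k+1 & \text{if }k\geq r.
         \end{cases}
\]
Thus $\hat{1},\ldots,\hat{n}$ are the column indices other than $r$.

\begin{lmma}\label{lm:tau}
The operators $t_{j}=\tau_{r}(x_{j})$ are given by
\begin{equation}\label{eq:t}
 t_{j}=\begin{cases}
   0 & \text{if }j<r,\\
   |\Omega\rangle\langle\Omega| & \text{if }j=r,\\
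   P_{0}^{\otimes(n+1-j)}\otimes S^{*}\otimes I^{\otimes(j-r-1)}
      & \text{if }j>r.
 \end{cases}
\end{equation}
In particular, $t^{m}:=t_{n+1}^{m_{n+1}}\cdots t_{r+1}^{m_{r+1}}$ sends
$\Omega$ to $e_{m}$. Moreover,
\begin{equation}\label{eq:vac}
 \tau_{r}(z_{k,j})\,\Omega=\delta_{j,\hat{k}}\,\Omega,
 \qquad (k,j)\in\cU.
\end{equation}
\end{lmma}
\begin{proof}
By (\ref{eq:conv}), $\tau_{r}(z_{k,j})$ is a sum over monotone paths from
$k$ to $j$, with one step for each of the letters
$s_{n},s_{n-1},\ldots,s_{r}$ in this order. At the letter $s_{a}$, a path
at level $a$ or $a+1$ may stay or cross to the other of these levels, and
it picks up the corresponding entry of (\ref{eq:block}). A path at any
other level stays and picks up $I$.

A path from $n+1$ cannot resume its descent once it has paused. So it
reaches $j$ only if $j\geq r$, and only by descending at each of the first
$n+1-j$ letters. This gives (\ref{eq:t}).

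Now let $(k,j)\in\cU$. If $k<r$, no letter affects level $k$, and
$\tau_{r}(z_{k,j})=\delta_{j,k}I$. If $k\geq r$, the first letter to affect
level $k$ is $s_{k}$. A path that stays at this letter picks up $S$, which
kills $e_{0}$. A path that crosses picks up $P_{0}$, and no later letter
affects level $k+1$. This gives (\ref{eq:vac}).
\end{proof}

\begin{thm}\label{th:irr}
For $\lambda\in(S^{1})^{n}$ and $\omega\in W_{n}$, the image of
$\psi_{\lambda,\omega}$ contains all compact operators; in particular,
$\psi_{\lambda,\omega}$ is irreducible. Distinct pairs $(\lambda,\omega)$
give inequivalent representations.
\end{thm}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write
$\omega=\omega's_{[r,n]}$, $\psi=\psi_{\lambda,\omega}$ and
$\psi'=\psi_{\lambda,\omega'}$. Since $\psi'$ is block diagonal,
(\ref{eq:conv}) and (\ref{eq:vac}) give
\begin{align*}
 \psi(x_{j})&=\bar\lambda_{n}\,I\otimes t_{j}, && 1\leq j\leq n+1,\\
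 \psi(z_{i,\hat{k}})(I\otimes t_{r})&=\psi'(z_{i,k})\otimes t_{r},
      && 1\leq i\leq k\leq n.
\end{align*}
As $t_{r}$ is a projection, the image of $\psi$ contains
$\psi'(A_{n})\otimes t_{r}$. By (\ref{eq:flat}) and induction, it contains
$C\otimes|\Omega\rangle\langle\Omega|$ for every compact $C$. Multiplying
by $I\otimes t^{m}$ on the left and by $(I\otimes t^{m'})^{*}$ on the
right, we get every $C\otimes|e_{m}\rangle\langle e_{m'}|$. Hence the image
contains all compact operators.

By the same formulas, $r$ is the least $j$ with $\psi(x_{j})\neq 0$. On the
range of $\psi(x_{r})$, the operator $\psi(x_{r})$ acts as $\bar\lambda_{n}$
and $\psi(z_{i,\hat k})$ acts as $\psi'(z_{i,k})$. So the equivalence class
of $\psi$ determines $r$, $\lambda_{n}$ and the class of $\psi'$. By
(\ref{eq:flat}) and induction, it also determines $\lambda'$ and $\omega'$.
\end{proof}

%%--------------------------------------------------------------------
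\section{The last row of generators}
%%--------------------------------------------------------------------
The three lemmas of this section are identities in $A_{n}$. The first one
only sorts out the defining relations that we need.

\begin{lmma}\label{lm:rule}
For $(i,j)\in\cU$ and $1\leq k\leq n+1$,
\begin{equation}\label{eq:rule}
 z_{i,j}x_{k}=\begin{cases}
    x_{k}z_{i,j} & \text{if }k\neq j,\,j+1,\\
    0 & \text{if }k=j,\\
    x_{j+1}z_{i,j}+x_{j}z_{i,j+1} & \text{if }k=j+1.
 \end{cases}
\end{equation}
Also,
\begin{equation}\label{eq:diag}
 z_{i,i}x_{k}=x_{k}z_{i,i}=0\qquad\text{if }k<i\leq n.
\end{equation}
\end{lmma}
\begin{proof}
In (\ref{eq:rule}), use (\ref{r3}) for $k<j$, (\ref{r2}) for $k=j$,
(\ref{r5}) and (\ref{r3}) for $k=j+1$, and (\ref{r6}) for $k>j+1$. Equation
(\ref{eq:diag}) follows from (\ref{r4}) and (\ref{r3}).
\end{proof}

\begin{lmma}\label{lm:row}
The $x_{j}$ are partial isometries with mutually orthogonal ranges. Their
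initial projections $p_{j}=x_{j}^{*}x_{j}$ satisfy
\begin{equation}\label{eq:row}
 p_{j}=\sum_{k\leq j}x_{k}x_{k}^{*},\qquad p_{n+1}=1.
\end{equation}
\end{lmma}
\begin{proof}
By (\ref{r9}), $x_{j}^{*}=d_{j}c_{j}$, where
$d_{j}=z_{1,1}\cdots z_{j-1,j-1}$ and $c_{j}=z_{j,j+1}\cdots z_{n,n+1}$. By
(\ref{eq:rule}), $x_{j}$ commutes with $c_{j}$, so $p_{j}=d_{j}x_{j}c_{j}$.
In particular $p_{1}=x_{1}x_{1}^{*}$, and $p_{n+1}=1$ by (\ref{r7}). For
$j\geq 2$, $x_{j}$ also commutes with $d_{j-1}$, and (\ref{eq:rule}) gives
\[
 p_{j}=d_{j-1}\,(x_{j}z_{j-1,j-1}+x_{j-1}z_{j-1,j})\,c_{j}
      =x_{j}x_{j}^{*}+p_{j-1}.
\]
This proves (\ref{eq:row}). By (\ref{r1}), $x_{j}x_{k}=0$ for $j<k$, so
$x_{j}=x_{j}p_{n+1}=x_{j}p_{j}$. Thus $x_{j}$ is a partial isometry. The
projections $x_{k}x_{k}^{*}$ add up to $1$, so they are mutually
orthogonal.
\end{proof}

\begin{lmma}\label{lm:adj}
For $(i,j)\in\cU$ and $1\leq k\leq n+1$,
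\begin{equation}\label{eq:adj}
 z_{i,j}^{*}x_{k}=\begin{cases}
    x_{k}z_{i,j}^{*} & \text{if }k\neq j,\\
    x_{j+1}z_{i,j+1}^{*}p_{j} & \text{if }k=j\leq n,\\
    0 & \text{if }k=j=n+1.
 \end{cases}
\end{equation}
\end{lmma}
\begin{proof}
The first case is (\ref{r8}). For the others, (\ref{eq:row}) gives
$z_{i,j}^{*}x_{j}=\sum_{l}x_{l}\,(x_{j}^{*}z_{i,j}x_{l})^{*}$. By
(\ref{eq:rule}) and the orthogonality of the ranges,
$x_{j}^{*}z_{i,j}x_{l}$ equals $p_{j}z_{i,j+1}$ if $l=j+1$, and vanishes
otherwise.
\end{proof}

%%--------------------------------------------------------------------
\section{A reducing subspace}
%%--------------------------------------------------------------------
Let $n\geq 1$ and let $\pi$ be any representation of $A_{n}$ on a Hilbert
space $\cH$. In this section we write $a$ for $\pi(a)$. By (\ref{eq:row}),
the $x_{j}$ are not all zero. Put
\[
 r=r(\pi)=\min\{j: x_{j}\neq 0\},\qquad \cK=x_{r}\cH.
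\]
Then $x_{r}^{*}x_{r}=x_{r}x_{r}^{*}$ by (\ref{eq:row}). So $\cK=p_{r}\cH$,
and $x_{r}$ restricts to a unitary $U$ on $\cK$.

Let $(i,j)\in\cU$ with $j\neq r$. Then $z_{i,j}$ commutes with $x_{r}$ by
(\ref{eq:rule}), since the extra term for $j=r-1$ contains $x_{r-1}=0$. So
does $z_{i,j}^{*}$, by (\ref{eq:adj}). Hence $\cK$ reduces $z_{i,j}$, and
we may define operators on $\cK$ by
\[
 Y_{i,k}=z_{i,\hat{k}}\big|_{\cK}\quad(1\leq i\leq k\leq n),
 \qquad Y_{i,n+1}=0\quad(1\leq i\leq n).
\]
They all commute with $U$.

For $j>r$, Lemma~\ref{lm:row} says that $x_{j}$ maps $p_{j}\cH$
isometrically onto $p_{j}\cH\ominus p_{j-1}\cH$. As in the Wold
decomposition, the powers of $x_{j}$ therefore map $p_{j-1}\cH$
isometrically onto mutually orthogonal subspaces of $p_{j}\cH$. Apply this
for $j=r+1,\ldots,n+1$ in turn. We find that the monomials
$x^{m}=x_{n+1}^{m_{n+1}}\cdots x_{r+1}^{m_{r+1}}$ map $\cK$ isometrically
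onto mutually orthogonal subspaces of $\cH$. With $|m|=\sum_{j}m_{j}$, we
thus have an isometry
\[
 V:\cK\otimes\cF_{r}\to\cH,\qquad
 V(\xi\otimes e_{m})=x^{m}U^{-|m|}\xi,
\]
whose range is $L=\bigoplus_{m}x^{m}\cK$.

\begin{ppsn}\label{pr:model}
Define operators on $\cK\otimes\cF_{r}$ by
\[
 X_{j}=U\otimes t_{j}\quad(1\leq j\leq n+1),\qquad
 Z_{i,j}=\sum_{k=i}^{j}Y_{i,k}\otimes\tau_{r}(z_{k,j})
   \quad\bigl((i,j)\in\cU\bigr).
\]
Then $x_{j}V=VX_{j}$ and $z_{i,j}V=VZ_{i,j}$.
\end{ppsn}
\begin{proof}
We test $x_{j}V=VX_{j}$ on $\xi\otimes e_{m}$, using (\ref{eq:t}). Let $l$
be the largest index with $m_{l}>0$, and let $l=r$ if $m=0$. If $j<l$, both
sides vanish, the left one because $x_{j}x_{l}=0$. If $j=l=r$, both sides
give $U\xi$. In the remaining cases $j\geq l$ and $j>r$, and both sides
give $x^{m'}U^{-|m|}\xi$, where $m'$ is $m$ with $m_{j}$ raised by one.

Next, the $Z_{i,j}$ and $X_{k}$ obey the rule (\ref{eq:rule}). Its first
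two cases hold summand by summand, because $\tau_{r}$ is a representation,
the $Y_{i,k}$ commute with $U$, and $Y_{i,n+1}=0$. For the same reasons,
\[
 Z_{i,j}X_{j+1}-X_{j+1}Z_{i,j}
   =X_{j}\sum_{k=i}^{j}Y_{i,k}\otimes\tau_{r}(z_{k,j+1}).
\]
The right hand side differs from $X_{j}Z_{i,j+1}$ by
$UY_{i,j+1}\otimes\tau_{r}(x_{j}z_{j+1,j+1})$. This term is zero, by
(\ref{eq:diag}) if $j<n$, and because $Y_{i,n+1}=0$ if $j=n$.

Now consider the closed subspace
\[
 M=\{\zeta\in\cK\otimes\cF_{r}:
      z_{i,j}V\zeta=VZ_{i,j}\zeta\ \text{ for all }(i,j)\in\cU\}.
\]
Since $x_{k}V=VX_{k}$ and both families obey (\ref{eq:rule}), $M$ is
invariant under every $X_{k}$. As $t^{m}\Omega=e_{m}$ and $U$ is unitary,
it is enough to show that $\xi\otimes\Omega\in M$ for all $\xi\in\cK$.

Let $(i,j)\in\cU$. If $j=\hat{k}$ for some $k$ with $i\leq k\leq n$, then
(\ref{eq:vac}) gives $VZ_{i,j}(\xi\otimes\Omega)=Y_{i,k}\xi=z_{i,j}\xi$.
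The only other value of $j$ is $\max\{i,r\}$, and for it (\ref{eq:vac})
gives $Z_{i,j}(\xi\otimes\Omega)=0$. In this case $z_{i,j}x_{r}=0$, by
(\ref{eq:rule}) if $j=r$ and by (\ref{eq:diag}) if $j=i>r$. So
$z_{i,j}\xi=0$ as well.
\end{proof}

\begin{ppsn}\label{pr:reduce}
The subspace $L$ reduces $\pi$.
\end{ppsn}
\begin{proof}
By Proposition~\ref{pr:model}, $L$ is invariant under the $x_{k}$ and under
the $z_{i,j}$ with $(i,j)\in\cU$. It is therefore invariant under
$x_{n+1}^{*}=z_{1,1}\cdots z_{n,n}$. It remains to show that
$z_{i,j}^{*}x^{m}\cK\subseteq L$ for all $(i,j)\in\cU$, which we do by
induction on $|m|$.

Let $m=0$. For $j\neq r$, we have seen that $z_{i,j}^{*}\cK\subseteq\cK$.
By (\ref{eq:adj}), the space $z_{i,r}^{*}\cK=z_{i,r}^{*}x_{r}\cK$ is either
zero or equal to $x_{r+1}z_{i,r+1}^{*}\cK\subseteq x_{r+1}\cK\subseteq L$.

Let $m\neq 0$, and let $k$ be the largest index with $m_{k}>0$. A vector in
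$x^{m}\cK$ has the form $x_{k}\eta$, where $\eta\in x^{m'}\cK$,
$|m'|=|m|-1$ and $p_{k}\eta=\eta$. By (\ref{eq:adj}),
$z_{i,j}^{*}x_{k}\eta$ is one of $x_{k}z_{i,j}^{*}\eta$,
$x_{j+1}z_{i,j+1}^{*}\eta$ and $0$. Each of these lies in $L$, by the
induction hypothesis and the invariance of $L$ under the last row.
\end{proof}

%%--------------------------------------------------------------------
\section{Factorization and classification}
%%--------------------------------------------------------------------
When $\pi$ is irreducible, Proposition~\ref{pr:model} describes it on the
whole of $\cH$.

\begin{thm}[Factorization]\label{th:factor}
Let $n\geq 1$, let $\pi$ be an irreducible representation of $A_{n}$, and
let $r$, $\cK$ and $V$ be as in Section~5. Then $V$ is unitary, and there
is an irreducible block diagonal representation $\pi_{0}$ of $A_{n}$ on
$\cK$ such that
\begin{equation}\label{eq:factor}
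 V^{*}\pi(z_{i,j})V=\sum_{k=i}^{j}\pi_{0}(z_{i,k})\otimes\tau_{r}(z_{k,j}),
 \qquad 1\leq i\leq j\leq n+1.
\end{equation}
\end{thm}
\begin{proof}
Since $L\neq 0$, Proposition~\ref{pr:reduce} gives $L=\cH$. So $V$ is
unitary, and $B=V^{*}\pi(A_{n})V$ is an irreducible $C^{*}$-algebra. By
Proposition~\ref{pr:model}, it is generated by the $Z_{i,j}$ and $X_{n+1}$.
The unitary $U\otimes I$ commutes with these operators, and hence with
their adjoints. Therefore $U=\bar\mu I$ for some $\mu\in S^{1}$.

Let $\mathscr{T}=C^{*}(S)$ be the Toeplitz algebra. The generators of $B$,
and so all of $B$, lie in the spatial tensor product
$\mathcal{L}(\cK)\otimes\mathscr{T}^{\otimes(n+1-r)}$. Let $\sigma$ be the
character of $\mathscr{T}^{\otimes(n+1-r)}$ that sends $S$ to $1$ in every
factor. Sending $S$ to $1$ turns (\ref{eq:block}) into the identity matrix,
so $\sigma(\tau_{r}(z_{k,j}))=\delta_{k,j}$. Hence
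\[
 \pi_{0}(a)=(\mathrm{id}\otimes\sigma)\bigl(V^{*}\pi(a)V\bigr)
\]
defines a representation of $A_{n}$ on $\cK$, with
$\pi_{0}(z_{i,j})=Y_{i,j}$ for $(i,j)\in\cU$ and
$\pi_{0}(x_{j})=\delta_{j,n+1}U$. Thus $\pi_{0}$ is block diagonal, and
(\ref{eq:factor}) follows from Proposition~\ref{pr:model}. If a projection
$Q$ commutes with $\pi_{0}(A_{n})$, then $Q\otimes I$ commutes with $B$ by
(\ref{eq:factor}), so $Q$ is $0$ or $I$. Thus $\pi_{0}$ is irreducible.
\end{proof}

\begin{thm}[Giri \& Pal]\label{th:main}
The representations $\psi_{\lambda,\omega}$, for $\lambda\in(S^{1})^{n}$
and $\omega\in W_{n}$, are irreducible and pairwise inequivalent. Every
irreducible representation of $C(SU_{0}(n+1))$ is equivalent to one of
them.
\end{thm}
\begin{proof}
The first assertion is in Theorem~\ref{th:irr}. We prove the second by
induction on $n$, starting from $A_{0}=\mathbb{C}$. Let $n\geq 1$, let
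$\pi$ be irreducible, and let $\pi_{0}$ be as in Theorem~\ref{th:factor},
with parameter $\mu$. By Lemma~\ref{lm:corner}, $\pi_{0}^{\flat}$ is an
irreducible representation of $A_{n-1}$. So
$\pi_{0}^{\flat}\cong\psi_{\lambda',\omega'}$ for some
$\lambda'\in(S^{1})^{n-1}$ and $\omega'\in W_{n-1}$. Put
$\lambda=(\lambda',\mu)$ and $\omega=\omega's_{[r,n]}$. Then
$\pi_{0}\cong\psi_{\lambda,\omega'}$, by (\ref{eq:flat}) and
Lemma~\ref{lm:corner}. Comparing (\ref{eq:factor}) with (\ref{eq:conv}), we
get a unitary that carries $\pi(z_{i,j})$ to
$\psi_{\lambda,\omega}(z_{i,j})$ for all $i\leq j$. These $z_{i,j}$
generate $A_{n}$, so $\pi\cong\psi_{\lambda,\omega}$.
\end{proof}

%%--------------------------------------------------------------------
\section{Some corollaries}
%%--------------------------------------------------------------------
Three further results of \cite{GP2} follow at once. The last is the
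factorization theorem on which the original proof was based.

\begin{crlre}
The $C^{*}$-algebra $C(SU_{0}(n+1))$ is of type I.
\end{crlre}
\begin{proof}
By Theorems~\ref{th:main} and~\ref{th:irr}, the image of every irreducible
representation contains the compact operators.
\end{proof}

\begin{crlre}
For every irreducible representation $\pi$ of $A_{n}$, there are
irreducible representations $\pi^{(q)}$ of $C(SU_{q}(n+1))$, $0<q<1$, on
the same Hilbert space, such that $\pi^{(q)}(v_{i,j})\to\pi(z_{i,j})$ in
norm as $q\to 0+$, for all $i,j$.
\end{crlre}
\begin{proof}
Conjugate (\ref{eq:limit}) by a unitary that implements
$\pi\cong\psi_{\lambda,\omega}$.
\end{proof}

\begin{crlre}
Let $\pi$ be an irreducible representation of $A_{n}$ with
$r=r(\pi)\leq n$. Then $\pi$ is equivalent to the representation
\[
 z_{i,j}\mapsto\sum_{k=\min\{i,j\}}^{\max\{i,j\}}
    \pi_{1}(z_{i,k})\otimes\psi_{s_{r}}(z_{k,j})
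\]
for some irreducible representation $\pi_{1}$ with $r(\pi_{1})=r+1$.
\end{crlre}
\begin{proof}
We have $\pi\cong\psi_{\lambda,\omega's_{[r,n]}}$ and
$s_{[r,n]}=s_{[r+1,n]}s_{r}$. Take
$\pi_{1}=\psi_{\lambda,\omega's_{[r+1,n]}}$ and apply (\ref{eq:conv}).
\end{proof}

\begin{thebibliography}{9}

\bibitem{DD}
S.~Das and A.~Dey,
\emph{On representations of the crystallization of the quantized function
algebra $C(SU_{q}(n+1))$}, arXiv:2502.05269.

\bibitem{DDP}
S.~Das, A.~Dey and A.~K.~Pal,
\emph{A triangular decomposition for the crystal lattice of quantized
function algebras}, arXiv:2508.01160.

\bibitem{GP1}
M.~Giri and A.~K.~Pal,
\emph{Quantized function algebras at $q=0$: type $A_{n}$ case},
Proc. Indian Acad. Sci. Math. Sci. \textbf{134} (2024), article no.~30;
arXiv:2203.14665.

\bibitem{GP2}
M.~Giri and A.~K.~Pal,
\emph{Irreducible representations of the crystallization of the quantized
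function algebras $C(SU_{q}(n+1))$},
J. Noncommut. Geom. \textbf{20} (2026), 657--703; arXiv:2402.09347.
Statement numbers refer to the arXiv version.

\bibitem{HS}
J.~H.~Hong and W.~Szyma\'nski,
\emph{Quantum spheres and projective spaces as graph algebras},
Comm. Math. Phys. \textbf{232} (2002), 157--188.

\bibitem{KS}
L.~I.~Korogodski and Y.~S.~Soibelman,
\emph{Algebras of functions on quantum groups, Part I},
Math. Surveys Monogr. 56, Amer. Math. Soc., 1998.

\bibitem{MY}
M.~Matassa and R.~Yuncken,
\emph{Crystal limits of compact semisimple quantum groups as higher-rank
graph algebras}, J. Reine Angew. Math. \textbf{802} (2023);
arXiv:2208.13201.

\bibitem{SY}
A.~Sims and R.~Yuncken,
\emph{The crystal groupoid of a compact semisimple Lie group and its flag
varieties}, arXiv:2610.01208.

\end{thebibliography}

\end{document}
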